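\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}

\newcommand\GreenL{\mathcal{L}}
\newcommand\GreenR{\mathcal{R}}
\newcommand\GreenD{\mathcal{D}}
\newcommand\GreenJ{\mathcal{J}}
\newcommand\RelL{\mathrel{\mathcal{L}}}
\newcommand\RelR{\mathrel{\mathcal{R}}}
\newcommand\RelD{\mathrel{\mathcal{D}}}
\newcommand\RelJ{\mathrel{\mathcal{J}}}
\newcommand\OrdJ{\mathrel{\leq_\mathcal{J}}}
\newcommand\trop{\mathbb{T}}
\newcommand\olt{\overline{\mathbb{T}}}
\newcommand\ft{\mathbb{FT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sk}{sk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Green's $\mathcal{J}$-classes of tropical matrices]{Green's $\mathcal{J}$-classes and \\ the skeleton of a tropical matrix}
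\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\GreenJ$-classes of the semigroup of $n \times n$ tropical matrices with infinite entries allowed. Every non-zero matrix is $\GreenJ$-related to a minimal submatrix, called a core, and every core has a canonical degeneration, called its skeleton. The skeleton and the pattern of infinite entries of the core form a complete invariant. This extends the theorem of Johnson and Kambites that $\GreenD = \GreenJ$ for matrices with finite entries. We prove that each $\GreenJ$-class contains either one or continuum many $\GreenD$-classes, and over $\mathbb{R} \cup \{-\infty\}$ we determine exactly which alternative holds. We also show that membership of a fixed $\GreenJ$-class can be NP-complete, and answer two questions of Johnson and Kambites about $3 \times 3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

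The real numbers form a semiring $\ft$ when maximum is taken as the sum and ordinary addition as the product. Matrices over this semiring describe weighted graphs, schedules and weighted automata. A missing edge or transition is recorded by an entry $-\infty$, so in practice one works over the tropical semiring $\trop = \ft \cup \{-\infty\}$, or over its completion $\olt = \trop \cup \{+\infty\}$.

Few tropical matrices are invertible, and the multiplicative theory is therefore concerned with the whole semigroup $M_n(S)$ of $n \times n$ matrices over one of these semirings $S$. The basic description of a semigroup is provided by Green's relations \cite{Howie}. Two elements are $\GreenJ$-related if they generate the same two-sided ideal, and $\GreenD$ is the finer relation generated by equality of principal left ideals and equality of principal right ideals. Over a field, both relations amount to equality of rank.

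For tropical matrices, Hollings and Kambites \cite{HK} proved that $\GreenD$ is isomorphism of row spaces. Johnson and Kambites showed that $\GreenD = \GreenJ$ in $M_2(\trop)$ \cite{JK2}, and Kutti and Laan \cite{KL} have obtained an analogue for $2 \times 2$ matrices over linearly ordered abelian groups. In \cite{JK}, Johnson and Kambites described the $\GreenJ$-order by means of embeddings and surjections of convex sets, and proved by a compactness argument that $\GreenD = \GreenJ$ in $M_n(\ft)$ for every $n$. Infinite entries destroy both the compactness and the conclusion: an example of Izhakian and Margolis, reported in \cite{JK}, gives a $\GreenJ$-class of $M_3(\trop)$ with infinitely many $\GreenD$-classes. Subsequent work has described the subgroups and Sch\"utzenberger groups of these semigroups \cite{Aird,IJK,ShitovGroups} and their regularity properties \cite{GJN}. To our knowledge, however, the $\GreenJ$-classes of $M_n(\trop)$ and $M_n(\olt)$ have not been classified for any $n \geq 3$.

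Our main result (Theorem~\ref{main}) classifies them for all $n$. We first pass to a \emph{core}, that is, a submatrix which is minimal in its $\GreenJ$-class. We then discard certain finite entries of the core to obtain its \emph{skeleton}. Two matrices are $\GreenJ$-related exactly if their cores, after permuting and scaling rows and columns, have the same infinite entries and the same skeleton. For a matrix with finite entries nothing is discarded, and one recovers the theorem that $\GreenD = \GreenJ$ in $M_n(\ft)$.

The classification allows us to measure the gap between $\GreenD$ and $\GreenJ$. Over both $\trop$ and $\olt$, a $\GreenJ$-class contains either one or continuum many $\GreenD$-classes (Theorem~\ref{dichotomy}). Over $\trop$ we determine which case occurs, for every $\GreenJ$-class in every dimension (Theorem~\ref{criterion}); we do not have a similarly explicit criterion over $\olt$. We then show that there is a $9 \times 9$ matrix for which the problem of recognising the matrices $\GreenJ$-related to it is NP-complete (Theorem~\ref{np}). Thus the search involved in finding a core and its skeleton cannot be replaced by a polynomial time algorithm unless $\mathrm{P} = \mathrm{NP}$. The final section answers, in the negative, the two questions about linear embeddings in dimension three which were left open in \cite[Section~7]{JK}.

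The idea and the name of a core are borrowed from the theory of graph homomorphisms \cite{HN}. Lemma~\ref{fitting} is an analogue of Fitting's lemma, and Section~\ref{sec_count} uses standard reasoning about semilinear sets. The hardness result rests on a theorem of Shitov \cite{ShitovNP}.

\section{Preliminaries}

We write $a \oplus b = \max(a,b)$, and use juxtaposition for the tropical product of scalars or matrices, with $(-\infty)(+\infty) = -\infty$. The symbols $+$ and $-$ keep their ordinary meanings. Matrices are ordered entrywise, and multiplication preserves this order. The \emph{support} of a vector or matrix is the set of positions at which it is not $-\infty$, and it is \emph{zero} if its support is empty. We write $A_i$ for row $i$ of $A$, and $I$ for an identity matrix. Row indices and column indices are regarded as coming from disjoint sets.

A \emph{convex set} is a subset of $S^n$ closed under $\oplus$ and scaling. The \emph{row space} $R_S(A)$ and \emph{column space} $C_S(A)$ are the convex sets generated by the rows and by the columns of $A$. The following results are taken from \cite[Theorems 3.5, 5.1 and 5.5]{HK} and \cite[Proposition~4.1]{JK}.

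\begin{theorem}\label{known}{\rm (Known properties of $\GreenD$ and $\GreenJ$.)}
\begin{itemize}
\item[(i)] The relations $\GreenD$, $\GreenJ$ and $\leq_\GreenJ$ of $M_n(\ft)$ and $M_n(\trop)$ are the restrictions of those of $M_n(\olt)$.
\item[(ii)] For $S \in \{\ft,\trop,\olt\}$ and $A,B \in M_n(S)$, each of the conditions $R_S(A) \cong R_S(B)$ and $C_S(A) \cong C_S(B)$ is equivalent to $A \RelD B$.
\end{itemize}
\end{theorem}

In view of (i), we assume until Section~\ref{sec_embed} that $S$ is $\trop$ or $\olt$. As in \cite{WJK}, we extend Green's relations to rectangular matrices over $S$. Thus $A \OrdJ B$ means that $A = PBQ$ for some matrices $P$ and $Q$, and $A \RelJ B$ means that $A \OrdJ B \OrdJ A$. We write $A \RelL B$ if the row spaces are equal, $A \RelR B$ if the column spaces are equal, and $A \RelD B$ if $A \RelR C \RelL B$ for some $C$. These are equivalence relations, $\GreenD \subseteq \GreenJ$, and on $M_n(S)$ they have their usual meanings. Adjoining a row which is a linear combination of the existing rows preserves the $\GreenL$-class, and dually. In particular, a matrix with at most $n$ rows and at most $n$ columns is $\GreenD$-related to an element of $M_n(S)$.

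A square matrix is \emph{monomial} if it has one finite entry in each row and column, and $-\infty$ elsewhere. Such matrices are invertible. If $P$ and $Q$ are monomial then $PAQ$ is \emph{monomially equivalent} to $A$, and if they are also diagonal then $PAQ$ is a \emph{rescaling} of $A$.

Let $\pi : S \to S$ send every finite element to $0$ and fix the infinite elements. Applying $\pi$ to each entry of $A$ gives the \emph{pattern} $\pi(A)$. Since $\pi$ is a semiring morphism, $\pi(AB) = \pi(A)\pi(B)$. We identify the matrices of a given pattern with the real vector space whose coordinates are their finite entries.

We need some facts about a finitely generated convex set $X \subseteq \trop^n$; see \cite[Section~2]{BSS}. The set $X$ is closed, where $\trop$ has the order topology. A finite generating list in which no member is a linear combination of the others is called a \emph{weak basis}. Each member $x$ of a weak basis is \emph{extremal}: if $x = y \oplus z$ with $y,z \in X$, then $x \in \{y,z\}$. Hence every generating set contains a finite multiple of $x$, and weak bases are unique up to order and scaling. If $n = 2$ and $X$ is non-zero, then $X$ is generated by those two of its non-zero generators $x$ for which $x_1 - x_2$ is greatest and least.

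A matrix over $\trop$ is \emph{reduced} if its rows form a weak basis of its row space and its columns form a weak basis of its column space. The next lemma is a known consequence of the facts above (compare \cite{Aird,ShitovGroups}).

\begin{lemma}\label{reduced}
Two reduced matrices over $\trop$ are $\GreenD$-related if and only if they are monomially equivalent.
\end{lemma}

\begin{proof}
Suppose $A \RelR C \RelL B$ with $A$ and $B$ reduced. Each of $B$ and $C$ is a left multiple of the other, so their columns satisfy the same linear relations. Hence the columns of $C$ form a weak basis of $C_\trop(A)$, and $C = AQ$ with $Q$ monomial. Dually $C = PB$ with $P$ monomial. The converse is clear.
\end{proof}

\section{Cores and skeletons}

In this section we construct the invariants. A \emph{core} is a non-zero matrix which is not $\GreenJ$-related to any of its proper submatrices. Every submatrix of $A$ lies below $A$ in the $\GreenJ$-order, so a core cannot lie below a proper submatrix of itself. In particular, a core over $\trop$ is reduced. Every non-zero matrix is $\GreenJ$-related to some submatrix which is a core, and we call any such submatrix a \emph{core of} the matrix.

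A \emph{height function} for $A$ is a real-valued function $h$ on the row and column indices such that
$$h(i) \leq h(j) \quad \text{whenever $A_{i,j}$ is finite.}$$
The corresponding \emph{face} $A^h$ is obtained by replacing with $-\infty$ every finite entry $A_{i,j}$ for which $h(i) < h(j)$. Entries equal to $+\infty$ are always retained. A face $D$ of $A$ is a \emph{frame} if there are matrices $U$ and $V$ with
\begin{equation}\label{frame}
A = UAV = UDV.
\end{equation}
For example, $A$ is a frame of itself. If \eqref{frame} holds, then $A = UXV$ for every $X$ with $D \leq X \leq A$.

A face is a limit of rescalings, and the following lemma allows us to stop short of the limit.

\begin{lemma}\label{degenerate}
Let $D$ be a face of $B$, and suppose that $UBV$ and $UDV$ have the same pattern. Then there are diagonal monomial matrices $\Lambda$ and $M$ such that $\Lambda D M = D$ and $U \Lambda B M V = UDV$.
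\end{lemma}

\begin{proof}
Write $D = B^h$. For $t > 0$, let $\Lambda$ and $M$ have diagonal entries $t \cdot h(i)$ and $-t \cdot h(j)$ respectively, the dot denoting ordinary multiplication. Then $\Lambda D M = D$ and $\Lambda B M = D \oplus E$, where $E$ is supported on the positions discarded in forming $D$. The entries of $E$ in these positions are finite and tend to $-\infty$ as $t \to \infty$. Hence each entry of $UEV$ is constantly $-\infty$, constantly $+\infty$, or finite and tending to $-\infty$. Since $\pi(UEV) \leq \pi(UBV) = \pi(UDV)$, we have $UEV \leq UDV$ for large $t$. Then $U \Lambda B M V = UDV \oplus UEV = UDV$.
\end{proof}

\begin{lemma}\label{transfer}
Let $A$ and $B$ have the same pattern, and let $D$ be both a frame of $A$ and a face of $B$. Then $A \OrdJ B$. If also $B \OrdJ A$, then $D$ is a frame of $B$.
\end{lemma}

\begin{proof}
Take $U$ and $V$ as in \eqref{frame}. Then $\pi(UBV) = \pi(UAV) = \pi(UDV)$, so Lemma~\ref{degenerate} gives $A \OrdJ B$. Now suppose $B = PAQ$. Then $B = (PU)D(VQ)$, while $(PU)B(VQ)$ has the pattern of $PUAVQ = B$. With $\Lambda$ and $M$ supplied by Lemma~\ref{degenerate}, the matrices $U' = PU\Lambda$ and $V' = MVQ$ satisfy $B = U'BV' = U'DV'$.
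\end{proof}

\begin{lemma}\label{norow}
Let $A$ be a core, and let $D \leq A$ satisfy \eqref{frame}. For each $i$, no linear combination $x$ of the rows of $A$ other than $A_i$ satisfies $D_i \leq x \leq A_i$. In particular, $D$ has no zero row. The same statements hold for columns.
\end{lemma}

\begin{proof}
Otherwise, replacing $A_i$ by $x$ gives a matrix $X$ with $D \leq X \leq A$, so $A \OrdJ X$. But $X$ is either zero or $\GreenL$-related to a proper submatrix of $A$.
\end{proof}

Suppose $A = UAV$, and let $\Omega$ be the support of $A$. A \emph{witness} for $(U,V)$ is a map $\varphi : \Omega \to \Omega$ such that
$$A_{i,j} = U_{i,k} A_{k,l} V_{l,j} \quad \text{whenever } \varphi(i,j) = (k,l).$$
Witnesses exist, because each entry of a product is equal to one of its terms. If $D$ is obtained from $A$ by replacing some entries with $-\infty$, then $A = UDV$ exactly if some witness takes its values in $\supp D$.

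Witnesses can be composed. If $\varphi_1$ and $\varphi_2$ are witnesses for $(U_1,V_1)$ and $(U_2,V_2)$, and $\varphi_2\varphi_1(i,j) = (k,l)$, then substitution gives
$$A_{i,j} \leq (U_1U_2)_{i,k} A_{k,l} (V_2V_1)_{l,j} \leq (U_1U_2AV_2V_1)_{i,j} = A_{i,j}.$$
So $\varphi_2\varphi_1$ is a witness for $(U_1U_2, V_2V_1)$.

The \emph{tight part} $T$ of $(U,V)$ is obtained from $A$ by replacing with $-\infty$ every entry for which $U_{i,i}A_{i,j}V_{j,j} \neq A_{i,j}$. We call $(U,V)$ a \emph{normal pair} for $A$ if $A = UAV = UTV$.

\begin{lemma}\label{fitting}
Let $A$ be a core.
\begin{itemize}
\item[(i)] If $A = UAV$, then $(U^N,V^N)$ is a normal pair for some $N \geq 1$.
\item[(ii)] If $(U,V)$ is a normal pair, then no diagonal entry of $U$ or $V$ is $-\infty$, and the tight part is a frame of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be a witness for $(U,V)$. As $\Omega$ is finite, some power $\varphi^N$ is idempotent. This is a witness for $(U^N,V^N)$, and each of its values is a fixed point, and so lies in the support of the tight part.

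(ii) If $U_{i,i} = -\infty$ then row $i$ of the tight part $T$ is zero, contrary to Lemma~\ref{norow}; dually for $V$. Hence $T$ retains every entry $+\infty$. If $A_{i,j}$ is finite, the inequality $U_{i,i}A_{i,j}V_{j,j} \leq A_{i,j}$ shows that $U_{i,i}$ and $V_{j,j}$ are finite and $U_{i,i} \leq -V_{j,j}$. Put $h(i) = U_{i,i}$ and $h(j) = -V_{j,j}$ where these are finite, and $h = 0$ elsewhere. Then $h$ is a height function and $T = A^h$.
\end{proof}

Equation \eqref{frame} persists when $(U,V)$ is replaced by $(U^N,V^N)$. So for any frame of a core, the pair in \eqref{frame} may be taken to be normal.

\begin{theorem}\label{skeleton}{\rm (Existence of the skeleton.)}\\
Every core $A$ has a least frame.
\end{theorem}

\begin{proof}
We first show that if $D = A^h$ is a frame, then rows of $A$ with the same pattern have the same height. Suppose $\pi(A_i) = \pi(A_k)$ and $h(i) < h(k)$. Whenever $A_{i,j}$ is finite, so is $A_{k,j}$, and hence $h(i) < h(j)$. Thus $D_i$ has no finite entry, and $D_i \leq \lambda A_k \leq A_i$ for all sufficiently negative real $\lambda$. This contradicts Lemma~\ref{norow}. The same holds for columns.

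Write $(k,l) \preceq (i,j)$ if the patterns of row $k$ and column $l$ are at most those of row $i$ and column $j$ respectively. This is a pre-order on $\Omega$. By the previous paragraph, the support of a frame is a union of equivalence classes of $\preceq$.

If $\varphi$ is a witness for a normal pair $(U,V)$, then $\varphi(x) \preceq x$ for all $x \in \Omega$. Indeed, if $\varphi(i,j) = (k,l)$ then $U_{i,k} \neq -\infty$, and for every column $j'$ we have $A_{i,j'} \geq U_{i,k}A_{k,j'}V_{j',j'}$ with $V_{j',j'} \neq -\infty$. So $\pi(A_k) \leq \pi(A_i)$, and dually for the columns.

Now let $D_1 = A^{h_1}$ and $D_2 = A^{h_2}$ be frames. For $a = 1,2$, choose a normal pair $(U_a,V_a)$ with a witness $\varphi_a$ taking values in $\supp D_a$. Choose $N \geq 1$ such that $\psi = (\varphi_2\varphi_1)^N$ is idempotent. Any value $y$ of $\psi$ lies in $\supp D_2$, and satisfies
$$y = \psi(y) \preceq \varphi_1(y) \preceq y.$$
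Since $\varphi_1(y) \in \supp D_1$, it follows that $y \in \supp D_1$. So $\psi$ is a witness for $((U_1U_2)^N,(V_2V_1)^N)$ with values in $\supp D_1 \cap \supp D_2$. This set is the support of the face $A^{h_1+h_2}$, which is therefore a frame lying below both $D_1$ and $D_2$. As $A$ has only finitely many faces, the result follows.
\end{proof}

The least frame of a core $A$ is its \emph{skeleton}, denoted $\sk(A)$. If $P$ and $Q$ are monomial, then $PAQ$ is again a core, and $\sk(PAQ) = P \sk(A) Q$.

\section{Characterising the $\mathcal{J}$-relation}

We now prove that pattern and skeleton together determine the $\GreenJ$-class. The main step is to extract monomial matrices from an arbitrary $\GreenJ$-equivalence of cores.

\begin{proposition}\label{align}
Let $A$ and $B$ be $\GreenJ$-related cores. Then they have the same size, and there is a matrix $C$, monomially equivalent to $B$, such that
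\begin{itemize}
\item[(i)] $\pi(C) = \pi(A)$;
\item[(ii)] $T \leq C \leq A$ for some frame $T$ of $A$;
\item[(iii)] $A = P_1CQ_1$ for some $P_1 \geq I$ and $Q_1 \geq I$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $A = PBQ$ and $B = P'AQ'$. By Lemma~\ref{fitting}, after replacing $P$ by $(PP')^{N-1}P$ and $Q$ by $Q(Q'Q)^{N-1}$ for suitable $N$, we may assume that $(U,V) = (PP',Q'Q)$ is a normal pair for $A$. Let $T$ be its tight part.

For each row $i$ and column $j$ of $A$, choose a row $\sigma(i)$ and a column $\tau(j)$ of $B$ with
$$U_{i,i} = P_{i,\sigma(i)} P'_{\sigma(i),i}, \qquad V_{j,j} = Q'_{j,\tau(j)} Q_{\tau(j),j}.$$
None of these factors is $-\infty$. Put $p_i = P_{i,\sigma(i)}$ and $q_j = Q_{\tau(j),j}$, and define $C_{i,j} = p_i B_{\sigma(i),\tau(j)} q_j$. Taking single terms in our two factorisations gives
\begin{equation}\label{terms}
A_{i,j} \geq C_{i,j}, \qquad B_{\sigma(i),\tau(j)} \geq P'_{\sigma(i),i} A_{i,j} Q'_{j,\tau(j)}.
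\end{equation}
Hence $C_{i,j} \geq U_{i,i}A_{i,j}V_{j,j} \geq T_{i,j}$. This proves (ii), and so $A = UCV$.

Let $B'$ be the submatrix of $B$ formed by the rows in the image of $\sigma$ and the columns in the image of $\tau$. Then $B \OrdJ A \OrdJ C \OrdJ B'$. Since $B$ is a core, $\sigma$ and $\tau$ are surjective. Thus $A$ has at least as many rows and columns as $B$. By symmetry the sizes are equal, and $\sigma$ and $\tau$ are bijective.

From \eqref{terms} we also obtain
$$\pi(A_{i,j}) \geq \pi(C_{i,j}) \geq \pi(B_{\sigma(i),\tau(j)}) \geq \pi(A_{i,j}).$$
Equality therefore holds throughout, giving (i). If $p_i = +\infty$, then row $i$ of $C$ has no finite entry, so neither does row $\sigma(i)$ of $B$, and we may replace $p_i$ by $0$ without changing $C$. The same applies to $q_j$. Hence $C = P_0BQ_0$ for monomial matrices $P_0 \leq P$ and $Q_0 \leq Q$, and (iii) holds with $P_1 = PP_0^{-1}$ and $Q_1 = Q_0^{-1}Q$.
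\end{proof}

It follows that any matrix $\GreenJ$-related to an $r \times c$ core has at least $r$ rows and $c$ columns, and is itself a core if it has exactly this size.

\begin{theorem}\label{main}{\rm (Classification of the $\GreenJ$-classes.)}\\
Let $S \in \{\trop,\olt\}$, and let $A$ and $B$ be cores of two non-zero matrices over $S$. These matrices are $\GreenJ$-related if and only if $A$ and $B$ have the same size and there are monomial matrices $P$ and $Q$ such that
$$\pi(A) = \pi(PBQ) \quad \text{and} \quad \sk(A) = P \sk(B) Q.$$
\end{theorem}

\begin{proof}
If the conditions hold, then $A$ and $PBQ$ have the same pattern and a common frame. Two applications of Lemma~\ref{transfer} give $A \RelJ PBQ \RelJ B$.

Conversely, suppose $A \RelJ B$, and take $C = PBQ$ and $T$ as in Proposition~\ref{align}. The cores $A$ and $C$ have the same pattern, so they have the same height functions. They also agree on the support of $T$, and hence on that of $\sk(A)$. Thus $\sk(A)$ is a face of $C$. Since $C \OrdJ A$, Lemma~\ref{transfer} shows that it is a frame of $C$, so $\sk(C) \leq \sk(A)$. Now $A$ and $C$ agree on the support of $\sk(C)$, which is therefore a face of $A$. Since $A \OrdJ C$, it is a frame of $A$ by the same lemma. Hence $\sk(A) = \sk(C)$.
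\end{proof}

\begin{example}\label{triangular} (Triangular matrices.)\\
Let $A \in M_n(\trop)$ be upper triangular, with finite diagonal and idempotent pattern. A product of a column and a row which lies below $A$ can be finite in at most one diagonal position. So $A$ does not factor through a dimension less than $n$, and is a core. The diagonal part $D$ of $A$ is a face, obtained by giving the $i$th row and column height $i$. With $U = AD^{-1}$ we have $UD = A$ and $\pi(UA) = \pi(A)$, so $D$ is a frame by Lemma~\ref{degenerate}. By Lemma~\ref{norow} it is the skeleton. Thus all matrices with the pattern of $A$ are $\GreenJ$-related.
\end{example}

\section{Counting the $\GreenD$-classes in a $\GreenJ$-class}\label{sec_count}

In this section we show that a $\GreenJ$-class which splits at all must split into continuum many $\GreenD$-classes. By a \emph{path} we mean a continuous, piecewise affine map, with finitely many pieces, from a compact interval to the space of matrices of a fixed pattern. Tropical sums and products of paths are again paths.

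\begin{lemma}\label{paths}
A path meets either one or $2^{\aleph_0}$ $\GreenD$-classes.
\end{lemma}

\begin{proof}
The relation $A \RelD B$ asserts the existence of five matrices satisfying
$$A = CQ, \qquad C = AQ', \qquad C = PB, \qquad B = P'C.$$
Fix the patterns of all the matrices, consistently with these equations, and for each finite entry of each product fix a term which is to attain the maximum. The equations then become a finite system of ordinary linear equations and weak inequalities in the finite entries. There are finitely many such choices, and a projection of a closed convex polyhedron is again one. So, on the matrices of a given pattern, $\GreenD$ is a finite union of closed convex polyhedra.

For a path $\gamma$, the set $E = \{(s,t) : \gamma(s) \RelD \gamma(t)\}$ is therefore a finite union of compact convex polygons, possibly degenerate. Put $f(s) = \min\{t : (s,t) \in E\}$. The values of $f$ correspond bijectively to the $\GreenD$-classes met by $\gamma$. The domain is a finite union of intervals on each of which $f$ is affine, so the image of $f$ is either finite or contains a non-trivial interval. If it is finite, then $E$ partitions the domain into finitely many closed sets, and by connectedness there is only one.
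\end{proof}

\begin{lemma}\label{join}
Let $A$ be a core, and let $B \RelJ A$.
\begin{itemize}
\item[(i)] If $A$ is a submatrix of $B$, then a path within their $\GreenJ$-class joins $B$ to a matrix $\GreenD$-related to $A$.
\item[(ii)] If $B$ is a core, then a path within their $\GreenJ$-class joins $A$ to a matrix $\GreenD$-related to $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $A$ occupies the top left corner of $B$. Write
$$B = \begin{pmatrix} U_1 \\ U_2 \end{pmatrix} A \begin{pmatrix} V_1 & V_2 \end{pmatrix}$$
with $U_1$ and $V_1$ square, so that $A = U_1AV_1$. Choose $N \geq 1$ for which $\pi(U_1)^N$ and $\pi(V_1)^N$ are idempotent, and multiply the outer factors on the inside by $U_1^{2N-1}$ and $V_1^{2N-1}$. After this change the factorisation still holds, and we have $\pi(U_2U_1) = \pi(U_2)$ and $\pi(V_1V_2) = \pi(V_2)$.

Now move $U_2$ to $U_2U_1$, and $V_2$ to $V_1V_2$, along ordinary line segments. The product traces a path starting at $B$. Each matrix on it lies below $A$ in the $\GreenJ$-order and contains $A$ as a submatrix, so is $\GreenJ$-related to $A$. The path ends at
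$$\begin{pmatrix} I \\ U_2 \end{pmatrix} A \begin{pmatrix} I & V_2 \end{pmatrix},$$
which is $\GreenD$-related to $A$.

(ii) Take $C$, $T$, $P_1$ and $Q_1$ from Proposition~\ref{align}, and for real $t \leq 0$ put
$$X(t) = (I \oplus tP_1)\, C\, (I \oplus tQ_1).$$
Then $X(0) = A$ and $T \leq C \leq X(t) \leq A$. Hence $X(t)$ has constant pattern, and $A \OrdJ X(t) \OrdJ C$. The matrices $P_1C$, $CQ_1$ and $P_1CQ_1$ lie between $C$ and $A$, so they have the pattern of $C$. It follows that $X(t) = C$ for sufficiently negative $t$.
\end{proof}

\begin{theorem}\label{dichotomy}{\rm (One or continuum many.)}\\
For $S \in \{\trop,\olt\}$, every $\GreenJ$-class of $M_n(S)$ contains either exactly one or exactly $2^{\aleph_0}$ $\GreenD$-classes.
\end{theorem}

\begin{proof}
There are at most $2^{\aleph_0}$ classes, and the zero matrix forms a $\GreenJ$-class on its own. Suppose a non-zero $\GreenJ$-class contains fewer than $2^{\aleph_0}$ $\GreenD$-classes. Apply Lemma~\ref{join} to its elements and their cores. The resulting paths consist of matrices with at most $n$ rows and columns, each of which is $\GreenD$-related to an element of the class. By Lemma~\ref{paths}, each path stays in one $\GreenD$-class. So every element is $\GreenD$-related to its cores, and any two of these cores are $\GreenD$-related.
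\end{proof}

\section{When a $\GreenJ$-class is a $\GreenD$-class}

We now decide between the two alternatives of Theorem~\ref{dichotomy} for $S = \trop$. Throughout this section, $A$ is an $r \times c$ core over $\trop$ with skeleton $D = A^h$.

A \emph{row move} of $A$ is an ordered pair $(i,k)$ of rows such that
$$\supp A_k \subseteq \supp A_i \quad \text{and} \quad \supp D_k \cap \supp D_i = \emptyset.$$
\emph{Column moves} are defined dually. The moves depend only on the pattern and the skeleton.

Suppose $\supp A_k \subseteq \supp A_i$. Since $D_k$ is non-zero, we have $h(i) \leq h(k)$. If $h(i) = h(k)$ then $\supp D_k \subseteq \supp D_i$, and $(i,k)$ is not a move. If $h(i) < h(k)$ then $\supp D_i$ is disjoint from $\supp A_k$; in this case $(i,k)$ is a move and the inclusion of supports is strict.

To \emph{perform} the move $(i,k)$ with parameter $t \in \mathbb{R}$ is to replace $A_i$ by $A_i \oplus tA_k$. The resulting matrix $A(t)$ has the pattern of $A$, has $D$ as a face, and is a left multiple of $A$. By Lemma~\ref{transfer}, $A(t) \RelJ A$. So $A(t)$ is a core, and in particular is reduced.

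A \emph{row move matrix} is an $r \times r$ matrix with $0$ on the diagonal, whose other finite entries lie only in positions $(i,k)$ which are row moves. \emph{Column move matrices} are defined dually.

\begin{lemma}\label{moves}
\begin{itemize}
\item[(i)] Let $(U,V)$ be a normal pair for $A$, with diagonal parts $\Lambda$ and $M$. Then $\Lambda DM = D$, and there are a row move matrix $U'$ and a column move matrix $V'$ with $UD = U'\Lambda D$ and $DV = DMV'$.
\item[(ii)] $A = U'DV'$ for some row move matrix $U'$ and column move matrix $V'$. Moreover, $A$ has no moves if and only if $A = D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The tight part is a frame, so it lies above $D$, giving $\Lambda DM = D$. Suppose $U_{i,k}$ is finite. As $V$ has finite diagonal, $\supp A_k \subseteq \supp A_i$. If $(i,k)$ is not a move, then each $l \in \supp D_k$ lies in $\supp D_i$, and
$$U_{i,k}D_{k,l}V_{l,l} \leq A_{i,l} = U_{i,i}D_{i,l}V_{l,l}.$$
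Thus $U_{i,k}D_k \leq U_{i,i}D_i$. We may therefore delete all off-diagonal entries of $U$ which are not at moves without changing $UD$. What remains has the form $U'\Lambda$. The statement for $V$ is dual.

(ii) Choose a normal pair with $A = UDV$. By (i), $A = U'\Lambda DMV' = U'DV'$. If there are no moves, then $U'$ and $V'$ are identity matrices. Conversely, if $A = D$ then the two conditions defining a move are incompatible.
\end{proof}

\begin{lemma}\label{stable}
If $A$ has no column move and $AQ \RelJ A$, then $AQ \RelR A$. Dually, if $A$ has no row move and $PA \RelJ A$, then $PA \RelL A$.
\end{lemma}

\begin{proof}
Write $A = P'AQQ'$. By Lemma~\ref{fitting} there is a normal pair $(U,V)$ in which $V$ is a positive power of $QQ'$. The only column move matrix is $I$, so Lemma~\ref{moves} gives $DV = DM$ and $A = U'D$ for some $U'$. Hence $AV = AM$, and $A = AVM^{-1}$ is a right multiple of $AQ$.
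\end{proof}

Let $\Gamma$ be the bipartite graph on the rows and columns of $A$ with an edge for each finite entry. We call a row move $(i,k)$ \emph{trivial} if
\begin{itemize}
\item[(T1)] $A_{i,j} - A_{k,j}$ takes the same value for all $j \in \supp A_k$, and
\item[(T2)] deleting from $\Gamma$ the edges $\{i,j\}$ with $j \in \supp A_k$ leaves $i$ and $k$ in different components.
\end{itemize}
Triviality of a column move is defined dually. Both conditions are invariant under rescaling.

\begin{lemma}\label{trivial}
If a move is trivial, then every $A(t)$ is a rescaling of $A$. If it is not trivial, then some $A(t)$ is not $\GreenD$-related to $A$.
\end{lemma}

\begin{proof}
Consider a row move $(i,k)$. If (T1) holds, then $A(t)$ is obtained by adding a constant $\varepsilon \geq 0$ to the entries $A_{i,j}$ with $j \in \supp A_k$. If (T2) also holds, let $K$ be the component of $i$ after the deletion. It contains no column from $\supp A_k$, since these columns are adjacent to $k$. So adding $\varepsilon$ to the rows in $K$ and $-\varepsilon$ to the columns in $K$ transforms $A$ into $A(t)$.

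Now suppose that $A(t) \RelD A$ for all $t$. By Lemma~\ref{reduced}, every $A(t)$ is monomially equivalent to $A$. Among the matrices with the pattern of $A$, the rescaling classes are the cosets of a linear subspace, and the matrices monomially equivalent to $A$ lie in finitely many of these cosets. Since $A(t)$ is continuous in $t$ and equals $A$ for sufficiently negative $t$, every $A(t)$ is a rescaling of $A$.

Take $t$ so large that $tA_k$ strictly exceeds $A_i$ on $\supp A_k$. Then $A(t)$ satisfies (T1), and hence so does $A$. The constant $\varepsilon$ above is now positive. Write $A(t)_{x,j} = A_{x,j} + g(x) - g(j)$ for all finite entries. The function $g$ is constant along every edge not deleted in (T2), while for $j \in \supp A_k$ we have $g(i) = g(j) + \varepsilon = g(k) + \varepsilon$. So (T2) holds.
\end{proof}

Even a trivial move can produce a new $\GreenD$-class when there is room for an extra row.

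\begin{lemma}\label{extra}
If $r \geq 3$ and $A$ has a row move, then there is an $(r+1) \times c$ matrix which is $\GreenJ$-related but not $\GreenD$-related to $A$.
\end{lemma}

\begin{proof}
Let $(i,k)$ be a row move and let $m$ be a third row. Put $u = A_i \oplus tA_k$. We claim that, for large $t$, the vector $u$ is not of the form $\alpha A_i \oplus \beta A_m$.

Suppose it is, and that $tA_k$ strictly exceeds $A_i$ on $\supp A_k$. Looking at a column in $\supp A_i \setminus \supp A_k$ gives $\alpha \leq 0$. Hence $\beta A_m$ agrees with $tA_k$ on $\supp A_k$, and $\beta = t + A_{k,l} - A_{m,l}$ for any $l$ in this set. As $A_m$ is not a multiple of $A_k$, there is a column $j \notin \supp A_k$ with $A_{m,j}$ finite. The inequality $\beta + A_{m,j} \leq u_j = A_{i,j}$ now bounds $t$ above. This proves the claim, and we fix such a large $t$.

Let $Z$ be the convex set generated by the rows of $A$ other than $A_i$, and write $Z[x]$ for the convex set generated by $Z$ and a vector $x$. The set
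$$\Sigma = \{\alpha A_i \oplus \beta A_m : \alpha \oplus \beta = 0\}$$
is connected and consists of non-zero vectors. Consider its subsets
$$\Sigma_1 = \{w \in \Sigma : u \in Z[w]\}, \qquad \Sigma_2 = \{w \in \Sigma : w \in Z[u]\}.$$
They contain $A_i$ and $A_m$ respectively. The set $\Sigma_2$ is closed in $\Sigma$, because $Z[u]$ is closed. So is $\Sigma_1$: if $w_p \to w$ in $\Sigma$ and $u = \gamma_p w_p \oplus z_p$ with $z_p \in Z$, then $\gamma_p$ and $z_p$ are bounded above, and along a subsequence they converge in $\trop$ and $Z$ respectively.

If some $w$ lay in both sets, then $Z[w] = Z[u]$ would be the row space of the reduced matrix $A(t)$. Then $u$ would be a multiple of $w$, contrary to the claim. So the two sets are disjoint, and by connectedness some $w \in \Sigma$ lies in neither.

Adjoin $w$ to $A(t)$ as a new row, to form a matrix $B$. Then $A(t) \OrdJ B \OrdJ A$, so $B \RelJ A$. Neither $u$ nor $w$ is a linear combination of the other rows of $B$, by the choice of $w$. Each remaining row is extremal in $R_\trop(A)$, which contains all the rows of $B$, and is not a multiple of any other row of $B$. So it too is not a combination of the others. No column of $B$ is a combination of the others, because a matrix $\GreenJ$-related to $A$ needs at least $c$ columns. Thus $B$ is reduced, and by Lemma~\ref{reduced} it is not $\GreenD$-related to $A$.
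\end{proof}

\begin{theorem}\label{criterion}{\rm (The $\GreenJ$-classes which are $\GreenD$-classes.)}\\
Let $A$ be an $r \times c$ core over $\trop$, and let $n \geq \max(r,c)$. The matrices in $M_n(\trop)$ which are $\GreenJ$-related to $A$ form a single $\GreenD$-class if and only if one of the following holds:
\begin{itemize}
\item[(a)] $A$ is a $2 \times 2$ matrix with exactly one entry equal to $-\infty$;
\item[(b)] every move of $A$ is trivial, $A$ has no row move if $r < n$, and $A$ has no column move if $c < n$.
\end{itemize}
In every other case they form $2^{\aleph_0}$ $\GreenD$-classes.
\end{theorem}

\begin{proof}
Suppose there is a single $\GreenD$-class. By Lemma~\ref{trivial}, every move is trivial. If $r < n$ and there is a row move, then $r = 2$ by Lemma~\ref{extra}. The columns of $A$ form a weak basis of a convex set in $\trop^2$, so $c \leq 2$. One row has non-empty support strictly contained in that of the other, so (a) holds. With the dual argument, this shows that (a) or (b) holds.

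For the converse, let $B = PAQ \in M_n(\trop)$ be $\GreenJ$-related to $A$. Then $PA$ and $AQ$ are also $\GreenJ$-related to $A$.

Assume (a). The column space of $AQ$ lies in $\trop^2$, so is generated by two of its columns. The same is then true of $B$, and dually for rows. Hence $B$ is $\GreenD$-related to a submatrix with at most two rows and two columns. By Proposition~\ref{align}, this submatrix is a $2 \times 2$ core with exactly one entry $-\infty$. Any two such matrices are monomially equivalent, so $B \RelD A$.

Assume (b). We first show that every $r \times c$ matrix $C \RelJ A$ is monomially equivalent to $A$. Such a matrix is a core, so by Theorem~\ref{main} we may assume that it has the pattern and skeleton of $A$, and hence the same moves. By Lemma~\ref{moves}, $C = U'DV'$ for some move matrices $U'$ and $V'$. Since $\pi(U'AV') = \pi(A) = \pi(C)$, Lemma~\ref{degenerate} gives $C = U'A'V'$ for a rescaling $A'$ of $A$.

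Multiplication by $U'$ amounts to performing a sequence of row moves: treat the rows in increasing order of height, so that each row is used before it is altered. Dually, multiplication by $V'$ is a sequence of column moves. By Lemma~\ref{trivial}, each of these moves takes a rescaling of $A$ to another rescaling of $A$. So $C$ is a rescaling of $A$, as required.

Now, if $A$ has no column move, then $AQ \RelR A$ by Lemma~\ref{stable}, and so $B \RelR PA$. If $r < n$ then $PA \RelL A$ by the same lemma, while if $r = n$ then $PA$ is an $r \times c$ matrix and is monomially equivalent to $A$. In either case $B \RelD A$. The case in which $A$ has no row move is dual. If $A$ has moves of both kinds, then $r = c = n$, and $B$ itself is monomially equivalent to $A$.

The last assertion follows from Theorem~\ref{dichotomy}.
\end{proof}

Together with Lemma~\ref{moves}(ii), this gives a particularly simple answer when the dimension exceeds the size of the core.

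\begin{corollary}
Let $A$ be an $r \times c$ core over $\trop$, and let $n > \max(r,c)$. The corresponding $\GreenJ$-class of $M_n(\trop)$ is a $\GreenD$-class if and only if $\sk(A) = A$, or $A$ is a $2 \times 2$ matrix with exactly one entry $-\infty$.
\end{corollary}

A move requires a strict inclusion of supports, so a core with finite entries has no moves and equals its skeleton. Theorems~\ref{criterion} and~\ref{known}(i) therefore recover the equality $\GreenD = \GreenJ$ in $M_n(\ft)$ \cite[Theorem~6.1]{JK}. The only core of size at most $2 \times 2$ which has a move is the one in (a), so we also recover $\GreenD = \GreenJ$ in $M_2(\trop)$ \cite{JK2}.

\begin{example} (Dependence on the dimension.)\\
By Example~\ref{triangular}, the matrices
$$\begin{pmatrix} 0 & 0 & 0 \\ -\infty & 0 & 0 \\ -\infty & -\infty & 0 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 0 & 0 & -\infty \\ -\infty & 0 & -\infty \\ -\infty & -\infty & 0 \end{pmatrix}$$
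are cores with skeleton $I$. For the first, the row move $(1,3)$ fails (T2), so its $\GreenJ$-class in $M_3(\trop)$ contains continuum many $\GreenD$-classes. The second has one row move and one column move, both trivial. Its $\GreenJ$-class is a single $\GreenD$-class in $M_3(\trop)$, but contains continuum many in $M_n(\trop)$ for every $n \geq 4$.
\end{example}

The arguments of this section use uniqueness of weak bases, which fails over $\olt$. For instance, $(0,0,+\infty)$ and $(0,1,+\infty)$ generate the same convex set when each is taken together with the first two rows of $I$. We leave open the problem of finding an explicit counterpart of Theorem~\ref{criterion} over $\olt$.

\section{The complexity of the $\GreenJ$-relation}

In this section all finite entries of input matrices are rational. A real matrix has \emph{factor rank at most $k$} if it is the tropical product of a real matrix with $k$ columns and a real matrix with $k$ rows. Shitov \cite{ShitovNP} proved that it is NP-complete to decide whether an integer matrix has factor rank at most $7$. (He uses minimum in place of maximum, which amounts to a change of sign.) We show that this problem can be encoded within a single $\GreenJ$-class.

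Let $Y$ be the $7 \times 7$ matrix with the real number $1$ on the diagonal and $0$ elsewhere. Let $X$ be an $r \times s$ matrix with entries in $[0,1]$, and form $\widehat{X}$ by adjoining a new first row and a new last column, all of whose entries are $-1$. Define
$$A = \begin{pmatrix} 0 & 1 & -1 \\ -\infty & Y & 1 \\ -\infty & -\infty & 0 \end{pmatrix}, \qquad B_X = \begin{pmatrix} 0 & 1 & \widehat{X} \\ -\infty & Y & 1 \\ -\infty & -\infty & 0 \end{pmatrix},$$
where scalars stand for constant blocks. Here $A$ is $9 \times 9$. The row blocks of $B_X$ have sizes $r+1$, $7$, $1$, and its column blocks have sizes $1$, $7$, $s+1$.

\begin{proposition}\label{reduction}
Over $\trop$, we have $B_X \RelJ A$ if and only if $X$ has factor rank at most $7$.
\end{proposition}

\begin{proof}
Since $A$ is a submatrix of $B_X$, the question is whether $B_X \OrdJ A$.

Suppose $X = PQ'$, with $P$ and $Q'$ real and with inner dimension $7$. We may scale so that each column of $P$ has greatest entry $0$, and then every entry of $Q'$ is at most $1$. Subtract $1$ from every entry of $Q'$ to obtain $Q$. In the product $PYQ$, the diagonal of $Y$ contributes $X$ and all other terms are at most $0$. So $PYQ = X$. Also, all entries of $PY$ and $YQ$ are at most $1$.

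Form $\widehat{P}$ by giving $P$ a new first row of entries $-\infty$, and $\widehat{Q}$ by giving $Q$ a new last column of entries $-\infty$. Then
$$B_X = \begin{pmatrix} 0 & \widehat{P} & -\infty \\ -\infty & I & 1 \\ -\infty & -\infty & 0 \end{pmatrix} \begin{pmatrix} 0 & -\infty & -\infty \\ -\infty & Y & -\infty \\ -\infty & -\infty & 0 \end{pmatrix} \begin{pmatrix} 0 & 1 & -1 \\ -\infty & I & \widehat{Q} \\ -\infty & -\infty & 0 \end{pmatrix}.$$
The middle factor is a face of $A$. Replacing it by $A$ gives a block upper triangular matrix lying above $B_X$, which therefore has the pattern of $B_X$. By Lemma~\ref{degenerate}, $B_X \OrdJ A$.

Conversely, suppose $B_X = UAV$. The non-zero vectors in $C_\trop(A)$ have exactly three supports, forming a chain, and the same is true of the columns of $B_X$. The support of $Uv$ depends only on that of $v$, and does so monotonically. The first column of $B_X$ has the smallest of its three supports, so the first column of $AV$ is finite only in its first entry. Hence the first column of $U$ is a finite multiple of the first column of $B_X$, and is constant on the first row block. Dually, the last row of $V$ is constant on the last column block.

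Consider a term $U_{x,a}A_{a,b}V_{b,y}$ contributing to an entry of $X$. If $a$ is the first row of $A$, the term is unchanged when $x$ is replaced by the first row of $B_X$, and so is at most $-1$. Dually, it is at most $-1$ if $b$ is the last column of $A$. The only other finite entries of $A$ are those of $Y$. As $X$ has non-negative entries, it follows that $X = U'YV'$ for submatrices $U'$ of $U$ and $V'$ of $V$. Replacing their entries $-\infty$ by sufficiently negative real numbers shows that $X$ has factor rank at most $7$.
\end{proof}

\begin{theorem}\label{np}{\rm (Complexity of $\GreenJ$ and $\GreenD$.)}
\begin{itemize}
\item[(i)] Deciding whether two matrices over $\trop$, or over $\olt$, are $\GreenJ$-related is NP-complete. It remains so when one of them is the fixed $9 \times 9$ matrix $A$ above.
\item[(ii)] For any fixed matrix over $\trop$ with rational finite entries, deciding whether a given matrix over $\trop$ is $\GreenD$-related to it takes polynomial time.
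\end{itemize}
\end{theorem}

\begin{proof}
(i) As in the proof of Lemma~\ref{paths}, a certificate consists of the patterns of the four multipliers and a maximal term for each finite entry of the two products. It is checked by solving a linear feasibility problem, so the problem is in NP. Factor rank is unchanged by adding a constant to all entries, or by dividing them all by a positive number. Thus Shitov's problem reduces to the case of entries in $[0,1]$, and hardness over $\trop$ follows from Proposition~\ref{reduction}. Hardness over $\olt$ follows from Theorem~\ref{known}(i), after padding the matrices to a common square size.

(ii) A non-zero matrix can be brought to reduced form in polynomial time, by deleting redundant rows and columns \cite[Section~3]{BSS}. By Lemma~\ref{reduced}, it remains to test monomial equivalence with a fixed reduced matrix. This requires a bounded number of systems of linear equations.
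\end{proof}

\section{Embeddings in dimension three}\label{sec_embed}

A linear embedding of $R_S(A)$ in $R_S(B)$ forces $A \OrdJ B$ \cite[Theorem~5.2]{JK}. Johnson and Kambites showed that the converse fails for $n \geq 4$, and that for such $n$ the row spaces of $\GreenJ$-related matrices over $\trop$ need not embed in each other. For $n = 2$ neither failure occurs over $\trop$. They left both questions open for $n = 3$ \cite[Examples~7.1 and~7.2]{JK}. We settle them using the following obstruction, in which $S$ may be any of $\ft$, $\trop$ and $\olt$.

Call two vectors $x$ and $y$ \emph{close} if $\lambda x \leq y \leq (\lambda+1)x$ for some real $\lambda$. For vectors in $\ft^n$, this says that their Hilbert projective distance is at most $1$. Closeness is preserved by finite scaling and by linear maps.

\begin{lemma}\label{close}
Let $A,B \in M_3(S)$ have no entry $+\infty$. Suppose that the columns of $A$ form a weak basis of $C_\trop(A)$, that no two of them are close, and that two columns of $B$ are close. Then $R_S(A)$ does not embed linearly in $R_S(B)$.
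\end{lemma}

\begin{proof}
We begin as in the proof of \cite[Theorem~5.2]{JK}. Applying an embedding to the rows of $A$ gives a matrix $PB$ with $R_S(PB) \cong R_S(A)$. By Theorem~\ref{known}(ii), $C_S(PB) \cong C_S(A)$. Composing with $x \mapsto Px$ gives a linear surjection from $C_S(B)$ to $C_S(A)$, so the images of the three columns of $B$ generate $C_S(A)$.

If a linear combination has no entry $+\infty$, then each of its non-zero terms is a finite multiple of a vector with no entry $+\infty$. Hence those images which lie in $\trop^3$ belong to $C_\trop(A)$ and generate it. They must include a finite multiple of each column of $A$. So the three images are multiples of the three columns of $A$, in some order. Two of them are close, a contradiction.
\end{proof}

\begin{example} (Linear embedding is not necessary for the $\GreenJ$-order when $n=3$.)\\
Let
$$A = \begin{pmatrix} 0 & 2 & 4 \\ 0 & 1 & 0 \\ 0 & 0 & 0 \end{pmatrix}, \qquad B = \begin{pmatrix} 0 & 0 & 4 \\ 0 & 1 & 0 \\ 0 & 0 & 0 \end{pmatrix}.$$
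The middle column of $A$ is $b_2 \oplus (-2)b_3$, where $b_j$ is column $j$ of $B$, and the other columns of the two matrices agree. So $A \OrdJ B$ over all three semirings.

The columns of $A$ form a weak basis. Indeed, each violates one of the conditions $x_1 - x_3 \geq 2$, $x_2 = x_3$ and $x_1 - x_3 \leq 2$ which holds for all non-zero combinations of the other two. Their pairwise distances are $2$, $3$ and $4$, whereas $b_1$ and $b_2$ are close. By Lemma~\ref{close}, $R_S(A)$ does not embed linearly in $R_S(B)$ for any $S \in \{\ft,\trop,\olt\}$.
\end{example}

\begin{example} (Mutual linear embedding is not necessary for $\GreenJ$ when $n=3$.)\\
For $t \in \mathbb{R}$, let
$$F(t) = \begin{pmatrix} 0 & 0 & t \\ -\infty & 0 & 1 \\ -\infty & 0 & 0 \end{pmatrix} = \begin{pmatrix} 0 & -\infty & -\infty \\ -\infty & 0 & 1 \\ -\infty & 0 & 0 \end{pmatrix} \begin{pmatrix} 0 & 0 & t \\ -\infty & 0 & -\infty \\ -\infty & -\infty & 0 \end{pmatrix}.$$
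The first factor is a face of every $F(s)$, and replacing it by $F(s)$ does not change the pattern of the product. By Lemma~\ref{degenerate}, all the matrices $F(t)$ are $\GreenJ$-related.

The columns of $F(2)$ form a weak basis, and no two of them are close. The last two columns of $F(0)$ are close. By Lemma~\ref{close}, $R_S(F(2))$ does not embed linearly in $R_S(F(0))$ for $S = \trop$ or $S = \olt$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aird} T.~Aird, The Sch\"utzenberger groups and maximal subgroups of tropical matrices, arXiv:2501.09501 (2025).

\bibitem{BSS} P.~Butkovi\v{c}, H.~Schneider and S.~Sergeev, Generators, extremals and bases of max cones, \emph{Linear Algebra Appl.} 421 (2007), 394--406.

\bibitem{GJN} V.~Gould, M.~Johnson and M.~Naz, Matrix semigroups over semirings, \emph{Internat. J. Algebra Comput.} 30 (2020), 267--337.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il, The core of a graph, \emph{Discrete Math.} 109 (1992), 117--126.

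\bibitem{HK} C.~Hollings and M.~Kambites, Tropical matrix duality and Green's $\mathcal{D}$ relation, \emph{J. London Math. Soc.} 86 (2012), 520--538; arXiv:1010.0130.

\bibitem{Howie} J.~M.~Howie, \emph{Fundamentals of Semigroup Theory}, Clarendon Press, Oxford, 1995.

\bibitem{IJK} Z.~Izhakian, M.~Johnson and M.~Kambites, Tropical matrix groups, \emph{Semigroup Forum} 96 (2018), 178--196.

\bibitem{JK2} M.~Johnson and M.~Kambites, Multiplicative structure of $2 \times 2$ tropical matrices, \emph{Linear Algebra Appl.} 435 (2011), 1612--1625.

\bibitem{JK} M.~Johnson and M.~Kambites, Green's $\mathcal{J}$-order and the rank of tropical matrices, \emph{J. Pure Appl. Algebra} 217 (2013), 280--292; arXiv:1102.2707. Numbering follows the arXiv version.

\bibitem{KL} M.~Kutti and V.~Laan, Green's relations for $2 \times 2$ matrices over linearly ordered abelian groups, \emph{Proc. Estonian Acad. Sci.} 74 (2025), 62--70.

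\bibitem{ShitovGroups} Ya.~Shitov, Tropical matrices and group representations, \emph{J. Algebra} 370 (2012), 1--4.

\bibitem{ShitovNP} Ya.~Shitov, The complexity of tropical matrix factorization, \emph{Adv. Math.} 254 (2014), 138--156; arXiv:1205.7079.

\bibitem{WJK} D.~Wilding, M.~Johnson and M.~Kambites, Exact rings and semirings, \emph{J. Algebra} 388 (2013), 324--337.

\end{thebibliography}

\end{document}
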